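\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}
\newtheorem{pro}[theo]{\bf Proposition}
\newtheorem{cor}[theo]{\bf Corollary}
\newtheorem{defi}[theo]{\bf Definition}
\newtheorem{rem}[theo]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\Q}[1]{Q_{#1}^-}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1}\par\nopagebreak\noindent\ignorespaces}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}\par\nopagebreak\noindent\ignorespaces}
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\begin{document}

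\title{\bf Pointwise estimates at regular points of the parabolic obstacle problem.\\
Optimal expansions, and beyond the Dini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small{\bf Abstract}}
\noindent{\small We consider nonnegative solutions of $\Delta u-u_t=f\chi_{\{u>0\}}$ at one regular free boundary point, with assumptions on $f$ at that point only. Lindgren and Monneau obtained a second order Taylor expansion when $f$ is Dini continuous in $L^p$ average, $p>(n+2)/2$. We show that Dini mean oscillation in $L^1$ is enough, we find the optimal error, and we obtain expansions of every order. We then leave the Dini class. Under a square Dini condition, the normal follows an explicit gradient flow on the sphere, up to an error of bounded variation, and every such motion occurs after a Dini perturbation of $f$. This gives a necessary and sufficient condition for the expansion to hold for all Dini perturbations of $f$. The square Dini assumption is sharp. Finally, for $f\ge0$ with no rate of continuity at all, we construct a sphere of model solutions such that every regular solution agrees with exactly one of them to any order less than three.}

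\medskip
\noindent{\small{\bf AMS Classification:} 35R35, 35K85.}

\noindent{\small{\bf Keywords:} Parabolic obstacle problem, pointwise regularity, Dini mean oscillation, square Dini condition, uniqueness of blow-ups.}

\section{Introduction}

\subsection{The obstacle problem at one point}

Let $\Q r=B_r\times(-r^2,0)\subset\R^{n+1}$, and denote averages by
$$
\|g\|_{p,r}=\Big(\frac1{|\Q r|}\int_{\Q r}|g|^p\Big)^{1/p},\qquad \|g\|_r=\|g\|_{1,r},
$$
with the essential supremum if $p=\infty$. This paper concerns the behaviour at the origin of distributional solutions of
\begin{equation}\label{obs}
\left\{\begin{array}{l}
Hu:=\Delta u-\dd_tu=f\chi_{\{u>0\}}\quad\mbox{and}\quad u\ge0\quad\mbox{in }\Q1,\qquad u,f\in L^1(\Q1),\\[6pt]
\kappa(r):=\|f-1\|_r\to0\quad\mbox{as }r\to0.
\end{array}\right.
\end{equation}
The second line says that the origin is a Lebesgue point with $f(0)=1$. Unless stated otherwise, $f$ may be unbounded and may change sign. When only the first line is meant, in any cylinder, we call $u$ a {\it solution with datum $f$}. We set
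$$
u_r(x,t)=\frac{u(rx,r^2t)}{r^2},\qquad P_\nu=\frac12(x\cdot\nu)_+^2,\qquad N(r)=N(u,r)=\min_{\nu\in\Sp}\|u_r-P_\nu\|_1 .
$$

\begin{defi}{\bf (Regular point, Taylor expansion, Dini function)}\\
The origin is regular if $N(r)\to0$ as $r\to0$. The solution has a Taylor expansion if $\|u_r-P_\nu\|_1\to0$ for one fixed $\nu$. A function $\omega\ge0$ is Dini if $\int_0^1\omega(r)\,dr/r<\infty$.
\end{defi}

For constant $f$ the free boundary is smooth near regular points; see \cite{CPS,KN}, and \cite{Ku,LZ} for more recent approaches to higher regularity. For rough $f$ in the elliptic problem, Blank \cite{Bl} proved that Dini continuity gives a $C^1$ free boundary, and that without it the free boundary can spiral. The pointwise theory was started by Monneau \cite{Mo}. Its parabolic form is due to Lindgren and Monneau \cite[Theorem 1.7]{LM1} and reads as follows. Let $(n+2)/2<p<\infty$, let $\sigma_p(r)=\sup_{\rho\le r}\|f-1\|_{p,\rho}$ be Dini, and let $M=\sup_{\rho\le r_0}\min_\nu\|u_\rho-P_\nu\|_{p,1}$ be small. Then, for some $\nu$ and an unspecified $\alpha\in(0,1]$,
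\begin{equation}\label{LM}
\|u_r-P_\nu\|_{p,1}\le C\Big(Mr^\alpha+\int_0^r\frac{\sigma_p(s)}s\,ds+r^\alpha\int_r^1\frac{\sigma_p(s)}{s^{1+\alpha}}\,ds\Big),\qquad r<r_0.
\end{equation}
They remark that any $p>1$ could be reached if $f$ were bounded above and away from zero. The papers \cite{LM2,ALS} go on to prove parabolic $C^1$ regularity of the regular set for Dini continuous $f$. To our knowledge, (\ref{LM}) has remained the best pointwise estimate at regular points, and there has been no criterion deciding whether the expansion holds for a given $f$ outside the Dini class.

\subsection{Dini right hand sides}

Let $\PP_k$ be the space of polynomials of parabolic degree at most $k$ (so $t$ has degree two), and
$$
\omega_{k,p}(r)=r^{-k}\min_{q\in\PP_k}\|f-q\|_{p,r},\qquad \omega_k=\omega_{k,1},
$$
$$
\Omega_k(r)=\int_0^r\frac{\omega_k(s)}s\,ds+r\int_r^1\frac{\omega_k(s)}{s^2}\,ds .
$$
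Thus $\omega_0$ is the mean oscillation in $L^1$. Since $u$ need not be continuous, we express that the origin is a non-degenerate free boundary point by
\begin{equation}\label{nd}
\liminf_{r\to0}\|u\|_r=0\qquad\mbox{and}\qquad\limsup_{r\to0}\|u_r\|_1>0 .
\end{equation}
This holds whenever $\liminf_{r\to0}N(r)<\|P_\nu\|_1$.

\begin{theo}\label{th1}{\bf (Optimal modulus at a regular point)}\\
There are $\delta,C>0$, depending only on $n$, with the following property. Let $u$ satisfy (\ref{obs}) with $\omega_0$ {\bf Dini}, and assume one of the conditions
\begin{itemize}
\item[a)] $N(r)\le\delta$ for all $r\le1$;
\item[b)] $N(1)+\sup\kappa\le\delta$, and (\ref{nd}) holds.
\end{itemize}
Then there is $\nu\in\Sp$ such that, for all $p\in[1,\infty]$ and $r\le1/4$,
\begin{equation}\label{main1}
\|u_r-P_\nu\|_{p,1}\le C\big(N(1)\,r+\Omega_0(r)+\omega_{0,p}(2r)\big).
\end{equation}
\end{theo}

\begin{rem}
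We have $\omega_0\le\omega_{0,p}\le\sigma_p$ and $\sigma_p(2r)\le4r\int_{2r}^{4r}\sigma_p(s)s^{-2}ds$. Hence (\ref{LM}) holds for $r\le r_0/4$ with $\alpha=1$, for every $p\in[1,\infty]$, and without bounds on $f$. For $p=1$ the last term in (\ref{main1}) is bounded by $C\Omega_0(r)$. The term $N(1)r$ and both integrals in $\Omega_0$ are needed; see Section \ref{sec:opt}.
\end{rem}

Theorem \ref{th1} is deduced from the case $k=0$ of the next result. We write $U_\phi=\frac12\phi_+^2$.

\begin{theo}\label{th2}{\bf (Expansions of every order)}\\
For each $k\ge0$ there are $\delta,C>0$, depending only on $n$ and $k$, with the following property. Let $u$ satisfy (\ref{obs}), (\ref{nd}) and
$$\e:=N(1)+\kappa(1)+\Omega_k(1)\le\delta .$$
Then there is $\phi\in\PP_{k+1}$ with $\phi(0)=0$ and $|\nabla\phi(0)|=1$ such that, for $p\in[1,\infty]$ and $r\le1/2$,
\begin{align*}
\|u-U_\phi\|_{p,r}&\le Cr^{k+2}\big(\e r+\Omega_k(r)+\omega_{k,p}(2r)\big),\\
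\|\chi_{\{u>0\}}-\chi_{\{\phi>0\}}\|_r&\le Cr^{k}\big(\e r+\Omega_k(r)\big).
\end{align*}
\end{theo}

If the origin is regular and $\omega_k$ is Dini, then $u_\rho$ satisfies these assumptions for small $\rho$. Squares of polynomials have been used as profiles at singular points of the elliptic problem in \cite{FRS,FZ}.

\subsection{Beyond the Dini condition}

We come to the main results. We first assume the {\it square Dini condition}
\begin{equation}\label{sq}
r\mapsto\big\|\min\big(|f-1|,|f-1|^2\big)\big\|_r\quad\mbox{is Dini.}
\end{equation}
It holds if $\|f-1\|_{2,r}^2$ is Dini, and also if $\kappa$ is Dini. Let $G(x,t)=(4\pi|t|)^{-n/2}e^{-|x|^2/(4|t|)}$ and $\pi_\nu x=x-(x\cdot\nu)\nu$. We attach to $f$ the time dependent vector field on $\Sp$
\begin{equation}\label{V}
V(t,\nu)=-\frac1{2t^2}\int_{B_1}\big(f(x,t)-1\big)\,(x\cdot\nu)_+\,\pi_\nu x\;G(x,t)\,dx .
\end{equation}
It is minus the spherical gradient of $\nu\mapsto\frac1{2t^2}\int_{B_1}(f-1)P_\nu G\,dx$.

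\begin{defi}{\bf (Approximate orbit, Dini perturbation)}\\
A measurable map $\nu:[-1,0)\to\Sp$ is an approximate orbit if
$$t\mapsto\nu(t)-\int_{-1}^tV(s,\nu(s))\,ds$$
has bounded variation on $[-1,0)$. A solution $u$ follows $\nu$ if $\|u_r-P_{\nu(-r^2)}\|_1^2$ tends to zero with $r$ and is Dini. A function $\hat f$ is a Dini perturbation of $f$ if $\|\hat f-f\|_r$ is bounded and Dini.
\end{defi}

\begin{theo}\label{th3}{\bf (Motion of the normal)}\\
Let $f\in L^1(\Q1)$ satisfy (\ref{sq}).\\
{\bf i)} Every solution with datum $f$ that is regular at the origin follows an approximate orbit $\nu$. It has a Taylor expansion if and only if $\int_{-1}^tV(s,\nu(s))\,ds$ has a limit as $t\to0$.\\
{\bf ii)} Conversely, every approximate orbit is followed by a solution whose datum is a Dini perturbation of $f$.
\end{theo}

A Dini perturbation preserves (\ref{sq}). It changes $V$ by a field whose supremum is integrable in time, so it also preserves the set of approximate orbits. We therefore get the following criterion.

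\begin{cor}\label{cor}{\bf (A necessary and sufficient condition)}\\
If $f$ satisfies (\ref{sq}), the following are equivalent.
\begin{itemize}
\item[a)] Every solution that is regular at the origin, and whose datum is a Dini perturbation of $f$, has a Taylor expansion.
\item[b)] Every approximate orbit has a limit as $t\to0$.
\end{itemize}
\end{cor}

\begin{rem}{\bf (Examples)}\\
Condition b) holds if $\int_{-1}^0\sup_\nu|V|\,dt<\infty$. For instance $V\equiv0$ if $f(\cdot,t)$ has the symmetries of the cube, and then (\ref{sq}) alone gives the expansion. Next let $n\ge2$ and
$$f=1+\frac{x\cdot b(t)}{|x|\,(2-\log|t|)},\qquad b(t)\in\Sp .$$
Then (\ref{sq}) holds and $V=-a(t)\pi_\nu b(t)$, with $a>0$ and $\int_{-1}^0a=\infty$. If $b$ is constant, then $\nu\cdot b+\int_{-1}^ta|\pi_\nu b|^2$ has bounded variation along an approximate orbit. So every regular solution has a Taylor expansion, and its normal must be $\pm b$. If instead $b$ alternates between $e_1$ and $e_2$ on consecutive intervals on which $\int a=1$, then no approximate orbit converges, and no regular solution has a Taylor expansion.
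\end{rem}

The idea that, under a square Dini condition, differentiability at a point is governed by an ordinary differential equation is due to Maz'ya and McOwen \cite{MM}, who treated linear elliptic equations. In our problem this condition cannot be weakened. We write $X=(x,t)$ and $|X|=(|x|^2+|t|)^{1/2}$.

\begin{theo}\label{th4}{\bf (The square Dini condition is sharp)}\\
Let $n\ge2$, and let $\varpi>0$ be nondecreasing on $(0,2)$ with $\varpi^2$ not Dini. There is a solution of (\ref{obs}), regular at the origin and without Taylor expansion, such that
$$|f(X)-1|\le\varpi(|X|)\qquad\mbox{and}\qquad\int_{-1}^0\sup_\nu|V(t,\nu)|\,dt<\infty .$$
\end{theo}

So the field $V$ no longer decides the question outside the square Dini class. An expansion theorem nevertheless survives with no rate on $\kappa$ at all, if the $P_\nu$ are replaced by profiles adapted to $f$.

\begin{theo}\label{th5}{\bf (Expansion without any Dini condition)}\\
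Let $0\le f\in L^p(\Q1)$ for some $p>1$, with $\kappa(r)\to0$. There are $\rho>0$ and a continuous family $(W_\nu)_{\nu\in\Sp}$ of solutions in $\Q\rho$ with datum $f$, all regular at the origin, with the following property. For every solution $u$ with datum $f$ that is regular at the origin, there is exactly one $\nu$ such that
$$\|u-W_\nu\|_{\infty,r}=O(r^{2+\alpha})\quad\mbox{as }r\to0,\qquad\mbox{for every }\alpha<1 .$$
\end{theo}

In particular, all regular solutions have a Taylor expansion if and only if all the $W_\nu$ have one. Unlike Corollary \ref{cor}, this criterion is not explicit: the $W_\nu$ are found by solving Dirichlet problems.

\subsection{Organization of the paper}

Section \ref{sec:class} collects classical facts and a comparison lemma in $L^1$. In Section \ref{sec:decay} we prove a decay estimate by compactness, and show that flatness passes from one scale to all smaller ones. Theorems \ref{th1} and \ref{th2} follow in Section \ref{sec:dini}. In Section \ref{sec:lin} we linearize the problem with a quadratic error, which is the key to the proof of Theorem \ref{th3} in Section \ref{sec:motion}. Theorem \ref{th5} is proved in Section \ref{sec:nodini}. Section \ref{sec:ex} contains the examples, including the proof of Theorem \ref{th4}.

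\subsection{Notation}
$$
\begin{array}{ll}
rX=(rx,r^2t)&\mbox{- parabolic dilation}\\
H^*=\Delta+\dd_t&\mbox{- the adjoint heat operator}\\
\Gamma&\mbox{- the heat kernel, so that $G(x,t)=\Gamma(x,-t)$}\\
\Gamma*g&\mbox{- the potential of $g$ extended by zero; $H(\Gamma*g)=-g$}\\
\dd_p\Q r&\mbox{- the bottom and the lateral boundary of $\Q r$}\\
P=P_{e_n}&\mbox{- the standard half-space solution}\\
\tilde w&\mbox{- the odd extension in $x_n$ of $w|_{\{x_n>0\}}$}\\
\Pi_k&\mbox{- truncation of a polynomial at degree $k$}\\
{[\phi]}=\sup_{\Q1}|\phi|&\mbox{- the norm of a polynomial}\\
d(\phi)=\min_\nu[\phi-x\cdot\nu]&\mbox{- its distance to the unit linear functions}\\
\F(\phi)=H(\phi^2/2)&\mbox{- the datum of the solution $U_\phi$}
\end{array}
$$
We call $w$ {\it half-caloric} if $w=0$ for $x_n<0$ and $H\tilde w=0$. This is the case as soon as $w=0$ for $x_n<0$ and $Hw$ is a measure carried by $\{x_n=0\}$, since such a measure is invariant under the reflection.

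Each of $N,\kappa,\omega_k$ satisfies $\omega(s)\le C_\lambda\,\omega(r)$ for $\lambda r\le s\le r$. We use this without comment to pass between sums over the radii $\lambda^j$ and integrals in $dr/r$.

\section{Classical results and a comparison lemma}\label{sec:class}

In this section $0<\rho<R\le1$, and the constants depend on $n,\rho,R$. The first statement follows from the interior estimates for caloric and subcaloric functions and the $L^p$ theory (see \cite{Lie}), after subtracting a heat potential. Part ii) is Kato's inequality, which is obtained by mollification.

\begin{theo}\label{lin}{\bf (Linear estimates)}\\
{\bf i)} If $w,Hw\in L^1(\Q R)$, then $\|\nabla w\|_\rho\le C(\|w\|_R+\|Hw\|_R)$. A family for which the right hand side is bounded is relatively compact in $L^1(\Q\rho)$. Also $\|w\|_{W^{2,1}_2(\Q\rho)}\le C(\|w\|_R+\|Hw\|_{2,R})$.\\
{\bf ii)} If $w,Hw\in L^1_{\rm loc}$, then $Hw_+\ge\chi_{\{w>0\}}Hw$ and $H|w|\ge\sgn(w)Hw$.\\
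{\bf iii)} If $z,g\ge0$ are integrable and $Hz\ge-g$ in $\Q R$, then $z\le C(\|z\|_R+\|g\|_R)+\Gamma*g$ in $\Q\rho$.
\end{theo}

The second statement is obtained by penalization and the maximum principle (see \cite[Chapter 1]{Fr}).

\begin{theo}\label{dir}{\bf (Dirichlet problem)}\\
Let $Q$ be a ball times a bounded interval, $1<p<\infty$, $0\le f\in L^p(Q)$ and $0\le b\in W^{2,1}_p(Q)$. There is a unique solution $v\in W^{2,1}_p(Q)$ with datum $f$ and $v=b$ on $\dd_pQ$. If two such solutions with the same datum satisfy $v\le v'+c$ on $\dd_pQ$, with a constant $c\ge0$, then $v\le v'+c$ in $Q$.
\end{theo}

The next lemma comes from multiplying the equation by the sign of a difference, as in \cite[Lemma 6.4]{LM1}.

\begin{lem}\label{comp}{\bf (Comparison in $L^1$)}\\
Let $u,v$ be solutions in $\Q R$ with data $f$ and $f_0\ge0$. Let $w=u-v$, let $S$ be the set where exactly one of $u,v$ vanishes, and let $e=\|w\|_R+\|f-f_0\|_R$. Then
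\begin{gather}
H|w|\ge\sgn(w)Hw\ge f_0\chi_S-|f-f_0|,\qquad |Hw|\le f_0\chi_S+|f-f_0|,\label{c1}\\
\|f_0\chi_S\|_\rho+\|Hw\|_\rho+\|\nabla w\|_\rho\le Ce,\label{c2}\\
|w|\le Ce+\Gamma*|f-f_0|\quad\mbox{in }\Q\rho,\label{c3}\\
\|w\|_{p,\rho}\le C\big(\|w\|_R+\|f-f_0\|_{p,R}\big),\qquad1\le p\le\infty.\label{c4}
\end{gather}
\end{lem}

\pf{Lemma \ref{comp}}
We have $Hw=(f-f_0)\chi_{\{u>0\}}+f_0\sgn(w)\chi_S$, which gives (\ref{c1}). Test the inequality for $H|w|$ with $\vartheta(X)\theta(t)$. Here $\vartheta\ge0$ equals one on $\Q\rho$ and vanishes near $\dd_p\Q R$, and $\theta$ is a nonincreasing cut-off vanishing near $t=0$. The term with $\theta'$ has the good sign. Letting $\theta\uparrow1$, we bound $\|f_0\chi_S\|_\rho$, and hence $\|Hw\|_\rho$. As $\rho$ is arbitrary, Theorem \ref{lin} i) completes (\ref{c2}). Finally (\ref{c3}) is Theorem \ref{lin} iii), and (\ref{c4}) follows from Young's inequality.\fin

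\begin{lem}\label{repl}{\bf (Removing an integrable part of the datum)}\\
Let $u$ be a solution in $\Q1$ with datum $f_0+h$, where $f_0\ge0$ is bounded. For every $\tau>0$ there is a solution $v\in W^{2,1}_2(\Q{3/4})$ with datum $f_0$ and $\|u-v\|_{3/4}\le C\|h\|_1+\tau$.
\end{lem}

\pf{Lemma \ref{repl}}
Mollifying $u$ over past times gives a smooth $b\ge0$ for which $u-b$ and $H(u-b)$ are as small as we wish in $L^1(\Q{7/8})$. By Theorem \ref{lin} ii) and iii), $|u-b|\le\Psi_0$ in $\Q{3/4}$, where $\Psi_0$ is a nonnegative constant plus the potential of a nonnegative integrable function, and $\|\Psi_0\|_{3/4}\le\tau$. Let $v$ be the solution in $\Q{3/4}$ with datum $f_0$ and boundary values $b$. It is continuous up to the boundary. For either sign, the function
$$z=\big(\pm(u-v)-\Psi_0-\Gamma*|h|\big)_+$$
is subcaloric, by Kato's inequality and (\ref{c1}). Since $z\le|b-v|$, the maximum principle gives $z=0$.\fin

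\section{Decay estimates}\label{sec:decay}

\subsection{One step of decay}

Fix an integer $m\ge0$. In this subsection the constants depend on $n$ and $m$.

\begin{lem}\label{poly}{\bf (Polynomial profiles)}\\
There are $c,C>0$ such that the following holds for $\phi\in\PP_{m+1}$.\\
{\bf i)} If $d(\phi)\le1/4$, then $\|U_\phi-U_{\phi'}\|_1\ge c\min(1,[\phi-\phi'])$ for all $\phi'\in\PP_{m+1}$.\\
{\bf ii)} If $q\in\PP_m$ and $d(\phi)+[q]\le c$, there is $\phi'\in\PP_{m+1}$ with $\Pi_m\F(\phi')=\Pi_m\F(\phi)+q$ and $[\phi'-\phi]\le C[q]$.
\end{lem}

\pf{Lemma \ref{poly}}
For some $\nu$ we have $\phi\ge1/4$ on $\Q1\cap\{x\cdot\nu>1/2\}$. On this set $|U_\phi-U_{\phi'}|\ge\frac18\min(|\phi-\phi'|,\frac14)$. So i) follows from the equivalence of norms on $\PP_{m+1}$.

The differential of $\Pi_m\F:\PP_{m+1}\to\PP_m$ at $x_n$ is $\psi\mapsto H(x_n\psi)$. It is onto, because $q\mapsto H(x_n^2q)$ is injective on $\PP_m$, as one sees from the lowest power of $x_n$ in $q$. The implicit function theorem and rotation invariance give ii).\fin

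\begin{pro}\label{decay}{\bf (Decay around a polynomial profile)}\\
There is $C_0$ such that for every $\lambda\in(0,1/4)$ there are $\delta_1,K_0>0$ with the following property. Let $u$ be a solution in $\Q1$ with datum $f$, and let $\phi\in\PP_{m+1}$ satisfy
$$d(\phi)\le\delta_1,\qquad e:=\|u-U_\phi\|_1+K_0\|f-\F(\phi)\|_1\le\delta_1 .$$
Then there is $\phi'\in\PP_{m+1}$ with
$$\Pi_m\F(\phi')=\Pi_m\F(\phi),\qquad[\phi'-\phi]\le C_0e,\qquad\|u-U_{\phi'}\|_\lambda\le C_0\lambda^{m+3}e .$$
\end{pro}

\pf{Proposition \ref{decay}}
Suppose that for some $\lambda$ the statement fails for $u^i,f^i,\phi^i$, with $\delta_1=1/i$ and $K_0=i$. Then $0<e_i\to0$, and after rotations $\phi^i\to x_n$. In particular $\F(\phi^i)\to1$ uniformly.

\step{Step 1: Passing to the limit}
Let $w^i=(u^i-U_{\phi^i})/e_i$, and let $S^i$ be the corresponding set of Lemma \ref{comp}. By (\ref{c2}), $\|Hw^i\|_{3/4}\le C$ and $|S^i\cap\Q{3/4}|\le Ce_i$. So a subsequence converges in $L^1(\Q{1/2})$ to some $w$, with $\|w\|_{1/2}\le2^{n+2}$, and $Hw$ is a measure.

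Let $\sigma>0$ and let $i$ be large. In $\{x_n<-\sigma\}$ the function $w^i$ vanishes outside $S^i$, so $w=0$ there. In $A=\Q{1/2}\cap\{x_n>\sigma\}$ we have $u^i=0$ on $S^i$, so $|w^i|\ge\sigma^2/(4e_i)$ on $S^i\cap A$. Therefore
$$\int_A|Hw^i|\le\frac Ci+\frac{2|S^i\cap A|}{e_i}\le\frac Ci+\frac8{\sigma^2}\int_{S^i\cap A}|w^i|\to0,$$
because the $w^i$ are equi-integrable. Hence $w$ is half-caloric.

\step{Step 2: Contradiction}
The Taylor polynomial of degree $m+2$ of $\tilde w$ at the origin is caloric and has the form $x_n\psi$ with $\psi\in\PP_{m+1}$. Moreover $[\psi]\le C'$ and $\|w-(x_n)_+\psi\|_\lambda\le C'\lambda^{m+3}$, with $C'=C'(n,m)$. Since
$$\F(\phi^i+e_i\psi)-\F(\phi^i)=e_iH(\phi^i\psi)+O(e_i^2)=o(e_i),$$
Lemma \ref{poly} ii) gives $\hat\phi^i=\phi^i+e_i\psi+o(e_i)$ with $\Pi_m\F(\hat\phi^i)=\Pi_m\F(\phi^i)$. Then $(U_{\hat\phi^i}-U_{\phi^i})/e_i\to(x_n)_+\psi$ uniformly. With $C_0=C'+1$, the polynomial $\hat\phi^i$ satisfies the conclusion for large $i$, which is a contradiction.\fin

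\subsection{Propagation of flatness}

\begin{lem}\label{leave}{\bf (Leaving the free boundary)}\\
There are $\delta_2,C>0$, depending only on $n$, such that for solutions of (\ref{obs}):\\
{\bf i)} if $\|u\|_1+\sup\kappa\le\delta_2$, then $\|u_r\|_1\to0$;\\
{\bf ii)} if $a>0$ and $\nu\in\Sp$, then $\liminf_{r\to0}\|u\|_r\ge\frac12a^2-C(\|u-U_{x\cdot\nu+a}\|_1+\sup\kappa)$.
\end{lem}

\pf{Lemma \ref{leave}}
Use Lemma \ref{comp} with $v=0$ and $f_0=1$. By (\ref{c2}), the set $\{u>0\}\cap\Q{1/2}$ has measure at most $Ce$, with $e=\|u\|_1+\kappa(1)$. Integrating (\ref{c3}) over it gives $\|u\|_{1/2}\le Ce^2+C\kappa(1)$. So $y_j=\|u_{2^{-j}}\|_1$ satisfies $y_{j+1}\le Cy_j^2+C\kappa(2^{-j})$, and i) follows.

For ii), use (\ref{c3}) with $v=U_{x\cdot\nu+a}$. The bound $\Gamma(X)\le C|X|^{-n}$ implies $\|\Gamma(\cdot-Y)\|_r\le C|Y|^{-n}$ for all $r$. Hence $\|\Gamma*|f-1|\|_r\le C\int_{\Q1}|f-1||Y|^{-n}\le C\sup\kappa$.\fin

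\begin{pro}\label{flat}{\bf (Flatness at one scale gives flatness at all scales)}\\
There are $\delta,C>0$, depending only on $n$, such that if $u$ satisfies (\ref{obs}), (\ref{nd}) and $N(1)+\sup\kappa\le\delta$, then for $r\le1$
$$
N(r)\le Cr^{1/2}\big(N(1)+\kappa(1)\big)+C\int_0^1\min\Big(\frac rs,\frac sr\Big)^{1/2}\kappa(s)\,\frac{ds}s .
$$
In particular $\sup N\le C(N(1)+\sup\kappa)$, and the origin is regular.
\end{pro}

\pf{Proposition \ref{flat}}
Take $m=0$ in Proposition \ref{decay}, fix $\lambda$ with $C_0\lambda\le\lambda^{1/2}$, and let $r_j=\lambda^j$. We construct $\phi_j=x\cdot\nu_j+a_j$ with $|\nu_j|=1$, and set
$$E_j=\|u_{r_j}-U_{\phi_j}\|_1,\qquad e_j=E_j+K_0\kappa(r_j).$$
We start with $a_0=0$ and $E_0=N(1)$. As long as $|a_j|,e_j\le\delta_1$, the proposition applies to $u_{r_j}$, and $\phi_{j+1}(X)=\phi'(\lambda X)/\lambda$ satisfies
\begin{equation}\label{rec0}
E_{j+1}\le\lambda^{1/2}e_j,\qquad|\lambda a_{j+1}-a_j|\le C_0e_j .
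\end{equation}
Thus $e_j\le C\delta$, and for small $\delta$ the construction can only stop because $|a_j|>\delta_1$.

If $a_j>\delta_1$, Lemma \ref{leave} ii) applied to $u_{r_j}$ contradicts the first half of (\ref{nd}). If $a_j<-\delta_1$, then $U_{\phi_j}=0$ in $\Q{\delta_1}$. So $\|u_{\delta_1r_j}\|_1\le C\delta$, and Lemma \ref{leave} i) contradicts the second half. Hence the construction never stops, and (\ref{rec0}) gives $|a_j|\le C_0\sum_{i\ge j}\lambda^{i-j}e_i$. We conclude that
$$N(r_j)\le E_j+C|a_j|\le C\lambda^{j/2}N(1)+C\sum_{i\ge0}\lambda^{|i-j|/2}\kappa(r_i),$$
which is the claim.\fin

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec:dini}

To reach the exponent $\alpha=1$, we iterate with polynomials of one degree more than the statement requires.

\pf{Theorem \ref{th2}}
Take $m=k+1$ in Proposition \ref{decay}, fix $\lambda$ with $C_0\lambda\le1/2$, and let $r_j=\lambda^j$.

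\step{Step 1: The right hand side}
Let $q_0=1$. For $j\ge1$ let $q_j\in\PP_k$ attain the minimum in $\omega_k(r_j)$. Put $b_j=r_j^{-k}\|f-q_j\|_{r_j}$. Then
\begin{equation}\label{qj}
\sum_jb_j\le C\e,\qquad\sup_{\Q{r_j}}|q_{j+1}-q_j|\le Cr_j^kb_j .
\end{equation}
It follows that $[q_j-1]\le C\e$ and $\sup\kappa\le C\e$. By Proposition \ref{flat}, $\sup N\le C\e$.

\step{Step 2: The iteration}
We construct $\phi_j\in\PP_{k+2}$ with $\Pi_{k+1}\F(\phi_j)=q_j$, starting from $\phi_0=x\cdot\nu_0$, where $\nu_0$ attains $N(1)$. Let $\phi^{(i)}$ denote the homogeneous part of degree $i$, and set
$$E_j=r_j^{-k-2}\|u-U_{\phi_j}\|_{r_j},\qquad T_j=r_j\sum_{i=2}^{k+2}[\phi_j^{(i)}].$$
We have $\F(\phi_j)-q_j=\frac12\sum_{i+l\ge k+4}H(\phi_j^{(i)}\phi_j^{(l)})$, and only indices $i,l\ge2$ occur in this sum. So
\begin{equation}\label{tail}
\|f-\F(\phi_j)\|_{r_j}\le r_j^k(b_j+CT_j^2).
\end{equation}
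Suppose that $\e$, $E_j$ and $T_j$ are below a small fixed constant. The polynomial $\bar\phi_j=\phi_j(r_j\,\cdot)/r_j$ satisfies $d(\bar\phi_j)\le C(N(r_j)+E_j)$, by Lemma \ref{poly} i). So Proposition \ref{decay} applies to $u_{r_j}$ and $\bar\phi_j$. We then use Lemma \ref{poly} ii) and (\ref{qj}) to replace $q_j$ by $q_{j+1}$. Scaling back, we obtain $\phi_{j+1}$ with
\begin{equation}\label{inc}
E_{j+1}\le\frac\lambda2E_j+C(b_j+T_j^2),\qquad[\phi_{j+1}^{(i)}-\phi_j^{(i)}]\le Cr_j^{k+1-i}(E_j+b_j+T_j^2).
\end{equation}
In particular $T_{j+1}\le\lambda T_j+C_2(E_j+b_j+T_j^2)$ for some $C_2\ge1$. Hence $Y_j=T_j+2C_2E_j/\lambda$ satisfies
$$Y_{j+1}\le\lambda Y_j+C(b_j+Y_j^2),\qquad Y_0\le C\e .$$
For small $\delta$, induction gives $Y_{j+1}\le\frac12Y_j+Cb_j$ and $Y_j\le C\e$. So the construction never stops, and $\sum Y_j\le C\e$. Since $Y_{j+1}\le\lambda(1+CY_j)Y_j+Cb_j$ and $\prod(1+CY_j)\le C$, we get $Y_j\le C(\lambda^j\e+\sum_{i<j}\lambda^{j-i}b_i)$. Consequently
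$$Z_j:=\sum_{i\ge j}(Y_i+b_i)\le C\Big(\e r_j+\sum_{i\ge0}\min(1,r_j/r_i)\,b_i\Big)\le C\big(\e r_j+\Omega_k(r_j)\big).$$

\step{Step 3: Conclusion}
By (\ref{inc}), $\Pi_{k+1}\phi_j$ converges to some $\phi$, and $|\phi-\phi_j|\le Cr_j^{k+1}Z_j$ in $\Q{r_j}$. Here the part of degree $k+2$ is controlled by $T_j$. The $\bar\phi_j$ are bounded, so $\phi(0)=0$. Using (\ref{tail}), we also get, for all $r\le1$,
$$J(r):=r^{-2}\|u-U_\phi\|_r+\|f-\F(\phi)\|_r\le Cr^k\big(\e r+\Omega_k(r)\big).$$
Letting $r\to0$ gives $|\nabla\phi(0)|^2=\F(\phi)(0)=1$. Since $[\phi-\phi_0]\le C\e$, we have $\F(\phi)\ge1/2$ in $\Q1$.

Comparing $\F(\phi)$ with the best $L^p$ approximation of $f$ in $\PP_k$, and using the equivalence of norms on polynomials, we find $\|f-\F(\phi)\|_{p,r}\le C(J(r)+r^k\omega_{k,p}(r))$. So (\ref{c4}) and (\ref{c2}) give, for $r\le1/2$,
\begin{equation}\label{Lp}
r^{-2}\|u-U_\phi\|_{p,r}\le C\big(J(2r)+r^k\omega_{k,p}(2r)\big),\qquad\|\chi_{\{u>0\}}-\chi_{\{\phi>0\}}\|_r\le CJ(2r).
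\end{equation}
This proves the theorem.\fin

\pf{Theorem \ref{th1}}
By Proposition \ref{flat}, case b) reduces to case a) after decreasing $\delta$. In case a), condition (\ref{nd}) holds if $\delta<\|P\|_1$.

Let $I(\rho)=\int_0^\rho\omega_0(s)\,ds/s$. The best constants in $\omega_0(s)$ tend to $1$, and those at $s$ and $s/2$ differ by at most $C\omega_0(s)$. Hence $\kappa(\rho/2)\le CI(\rho)$. So, for $k=0$, the number $\e$ attached to $u_{\rho/2}$ is at most $C(N(\rho)+I(\rho))$.

Let $\rho$ be the largest number in $(0,1]$ with $I(\rho)\le\delta$. For small $\delta$, Theorem \ref{th2} applies to $u_{\rho/2}$ and gives $\phi=x\cdot\nu$. Either $\rho=1$, or $N(\rho)\le\delta=I(\rho)$. In both cases, for $r\le\rho/4$,
$$\e r/\rho\le C\big(N(1)r+I(\rho)r/\rho\big)\le C\big(N(1)r+\Omega_0(r)\big),$$
and (\ref{main1}) follows. If $\rho/4<r\le1/4$, then $\Omega_0(r)\ge I(4r)/4\ge\delta/4$. Thus $J(2r)\le C+CI(4r)\le C\Omega_0(r)$, and (\ref{Lp}) gives (\ref{main1}) again.\fin

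\section{Linearization with a quadratic error}\label{sec:lin}

Around $P$, the problem linearizes to the Dirichlet problem in $\{x_n>0\}$. For smooth data in the elliptic case, such expansions are studied in \cite{SS}. We need a quadratic error for data that are small only in $L^2$. It comes from a Rellich type identity.

\begin{lem}\label{quad}{\bf (Quadratic estimate)}\\
Let $|g|\le1/2$, let $v\in W^{2,1}_2(\Q R)$ be a solution with datum $1+g$, and let $w=v-P$. Consider one of the two situations
\begin{itemize}
\item[a)] $R=3/4$, \ $\theta=\chi_{\overline{\Q{1/2}}}$, \ $\mathcal E=\|w\|_R^2+\|g\|_{2,R}^2$;
\item[b)] $R=1$, \ $w=0$ on $\dd_p\Q1$, \ $\theta=1-|x|^2$, \ $\mathcal E=\|g\|_{2,1}^2$.
\end{itemize}
Let $\zeta\in W^{2,1}_2(\Q R)$, with $\zeta$ and $\nabla\zeta$ continuous up to the boundary, satisfy $\zeta(\cdot,0)=0$ and $|\zeta|\le|x_n|\theta$. Then
$$\int_{\Q{1/2}\cap\{x_n<0\}}v\;+\;\Big|\int_{\{x_n>0\}}(wH^*\zeta-g\zeta)\Big|\le C\mathcal E .$$
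\end{lem}

\pf{Lemma \ref{quad}}
Let $\bar v=v\chi_{\{x_n<0\}}$, $S_+=\{v=0,\ x_n>0\}$ and $s=\chi_{\{v>0\}}-\chi_{\{x_n>0\}}$. Then
\begin{equation}\label{weq}
Hw=g\chi_{\{v>0\}}+s .
\end{equation}
The derivatives of $v$ vanish a.e.\ on $\{v=0\}$, and therefore
$$sw\ge\bar v,\qquad s\,\dd_tw=\dd_t\bar v,\qquad s\,\dd_nw=\chi_{\{x_n<0\}}\dd_nv+x_n\chi_{S_+}.$$

\step{Step 1: Energy estimates}
Let $\vartheta$ be a cut-off vanishing near $\dd_p\Q R$ in case a), and let $\vartheta=1$ in case b). Put $\Theta=|\nabla\vartheta|^2+|\vartheta\,\dd_t\vartheta|$. We multiply (\ref{weq}) by $\vartheta^2w$ and by $\vartheta^2\dd_tw$, and integrate by parts. The terms at $t=0$ have the good sign, and we get
\begin{align*}
\int\vartheta^2(|\nabla w|^2+\bar v)&\le C\int\big(\Theta w^2+\vartheta^2|gw|\big),\\
\int\vartheta^2(\dd_tw)^2&\le C\int\big(\Theta(|\nabla w|^2+\bar v)+\vartheta^2g^2\big).
\end{align*}
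In case a) we use (\ref{c4}) with $p=2$, and nested cut-offs. In case b) we use Poincar\'e's inequality. This gives
\begin{equation}\label{en}
\int\big(|\nabla w|^2+(\dd_tw)^2+\bar v\big)\le C\mathcal E ,
\end{equation}
where the integral is over $\Q{5/8}$ in case a) and over $\Q1$ in case b).

\step{Step 2: The Rellich identity}
Now let $\vartheta\ge\theta$ be a cut-off vanishing outside $\overline{\Q{5/8}}$ in case a), and let $\vartheta=\theta$ in case b). Multiplying (\ref{weq}) by $\vartheta\,\dd_nw$, we find
\begin{multline*}
\int_{S_+}\vartheta x_n+\int_{\{x_n=0\}}\vartheta v\\
=\int\Big(\big(\bar v+\tfrac12|\nabla w|^2\big)\dd_n\vartheta-\dd_nw\,\nabla w\cdot\nabla\vartheta-\vartheta\,\dd_nw\,\big(\dd_tw+g\chi_{\{v>0\}}\big)\Big).
\end{multline*}
Both terms on the left are nonnegative, and the right hand side is at most $C\mathcal E$ by (\ref{en}).

\step{Step 3: Green's formula}
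In $\{x_n>0\}$ we have $Hw=g-(1+g)\chi_{S_+}$. Hence
$$\int_{\{x_n>0\}}(wH^*\zeta-g\zeta)=-\int_{S_+}(1+g)\zeta-\int_{\{x_n=0\}}v\,\dd_n\zeta .$$
Since $|\dd_n\zeta|\le\theta$ on $\{x_n=0\}$, Step 2 bounds this by $C\mathcal E$.\fin

\begin{pro}\label{linz}{\bf (From solutions to linear solutions, and back)}\\
Let $|g|\le1/2$.\\
{\bf i)} Let $u$ be a solution in $\Q1$ with datum $f=1+g+h$. Let $\zeta$ be smooth on $\{t\le0\}$, supported in $\overline{\Q{1/2}}$, and zero on $\{x_n=0\}\cup\{t=0\}$. Then
$$\Big|\int_{\{x_n>0\}}\big((u-P)H^*\zeta-(f-1)\zeta\big)\Big|\le C_\zeta\big(\|u-P\|_1^2+\|g\|_{2,1}^2+\|h\|_1+\|h\|_1^2\big).$$
{\bf ii)} Let $w\in L^1(\Q1)$ vanish for $x_n<0$ and satisfy $H\tilde w=\tilde g$. Then there is a solution $v\in W^{2,1}_2(\Q{1/2})$ with datum $1+g$ such that
$$\|v-P-w\|_{1/2}\le C\big(\|w\|_1^2+\|g\|_{2,1}^2\big).$$
\end{pro}

\pf{Proposition \ref{linz}}
For i), apply Lemma \ref{quad} a) to the solution given by Lemma \ref{repl}, and let $\tau\to0$.

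For ii), let $\mathcal E_0=\|w\|_1^2+\|g\|_{2,1}^2$. Let $\vartheta$ be a cut-off, radial in $x$, equal to one in $\Q{1/2}$ and to zero outside $\overline{\Q{3/4}}$. Put $g_1=H(\vartheta\tilde w)$ for $x_n>0$ and $g_1=g$ for $x_n<0$. Put also $g_2=g_1\chi_{\{|g_1|\le1/2\}}$. Then $g_2=g$ in $\Q{1/2}$, and by Theorem \ref{lin} i)
$$\|g_1-g_2\|_1\le2\|g_1\|_{2,1}^2\le C\mathcal E_0 .$$
Let $v$ be the solution in $\Q1$ with datum $1+g_2$ and boundary values $P$.

Let $F$ be odd in $x_n$ and equal to $\chi_{\Q{1/2}}\sgn(v-P-w)$ for $x_n>0$. Solve $H^*\zeta=F$ in $\Q1$, with $\zeta=0$ on the top and on the lateral boundary. Then $\zeta$ is odd in $x_n$ and bounded in every $W^{2,1}_q$, $q<\infty$. For $|x|\ge3/4$ it is smooth up to the boundary, with universal bounds. So $|\zeta|\le C|x_n|(1-|x|^2)$. Lemma \ref{quad} b) and Green's formula give
$$\int_{\{x_n>0\}}(v-P)F=\int_{\{x_n>0\}}g_2\zeta+O(\mathcal E_0),\qquad\int_{\{x_n>0\}}\vartheta wF=\int_{\{x_n>0\}}g_1\zeta .$$
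Subtracting, we get the estimate in $\{x_n>0\}$. In $\{x_n<0\}$ it is part of Lemma \ref{quad}.\fin

\section{Proof of Theorem \ref{th3}}\label{sec:motion}

Let $r_j=2^{-j}$ and $t_j=-r_j^2$. Inside a formula, $\ell^1$ stands for the general term of a summable sequence. We often use that the product of two $\ell^2$ sequences is summable.

Write $f-1=g+h$ with $g=(f-1)\chi_{\{|f-1|\le1/2\}}$, both extended by zero. By (\ref{sq}), $(\|g\|_{2,r_j})\in\ell^2$ and $(\|h\|_{r_j})\in\ell^1$. Hence
$$\gamma_j:=\sum_{i\ge0}2^{-|i-j|}\big(\kappa(r_i)+\|g\|_{2,r_i}\big)\quad\mbox{belongs to }\ell^2 .$$
Fix a smooth $\eta$ on $\{t\le0\}$, radial in $x$, with $0\le\eta\le1$, $\eta=1$ in $\Q{1/8}$ and $\eta=0$ outside $\overline{\Q{1/4}}$. Let $\eta_j=\eta(2^j\,\cdot)$ and $\zeta_j=\eta_j-\eta_{j+1}\ge0$. For $t<0$ we set
$$\bar K(X,\nu)=2\pi_\nu\nabla\dd_\nu G(X)=\frac{G(X)}{2t^2}(x\cdot\nu)\pi_\nu x,\qquad K=\chi_{\{x\cdot\nu>0\}}\bar K .$$
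These kernels are homogeneous of degree $-n-2$, and $H^*\bar K=0$. For a weight $\chi$ we write
$$V[\chi](\nu)=-\int_{\Q1}\chi\,(f-1)K(\cdot,\nu),\qquad V_j=V[\zeta_j].$$

\subsection{Reduction to a discrete problem}

Given tangent fields $A_j$ on $\Sp$, we call a sequence $\nu_j\in\Sp$ an {\it $(A_j)$-chain} if $\nu_{j+1}-\nu_j=A_j(\nu_j)+\ell^1$.

\begin{lem}\label{chain}{\bf (Chains and approximate orbits)}\\
{\bf i)} Suppose that $(\|A_j\|_{C^{0,1}})\in\ell^2$, $(\beta_j)\in\ell^2$, $\nu_j\in\Sp$ and
$$\nu_{j+1}-\nu_j=A_j(\nu_j)+\beta_{j+1}-\beta_j+\ell^1 .$$
Then there is an $(A_j)$-chain $\mu_j$ with $(\mu_j-\nu_j)\in\ell^2$.\\
{\bf ii)} We have $\|V_j\|_{C^{0,1}}\le C\gamma_j$. For every $(V_j)$-chain $\nu_j$ there is an approximate orbit $\nu$, and for every approximate orbit there is a $(V_j)$-chain, such that $\sup_{t_j\le t<t_{j+1}}|\nu(t)-\nu_j|$ belongs to $\ell^2$.
\end{lem}

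\pf{Lemma \ref{chain}}
For large $j$ let $\xi_j=\nu_j-\beta_j$ and $\mu_j=\xi_j/|\xi_j|$. Then $|\xi_j|-1$ and $\mu_j-\nu_j$ are in $\ell^2$, and so is $\xi_{j+1}-\xi_j=A_j(\mu_j)+\ell^1$. Taylor's formula gives
$$\mu_{j+1}-\mu_j=|\xi_j|^{-1}\pi_{\mu_j}(\xi_{j+1}-\xi_j)+\ell^1=A_j(\mu_j)+\ell^1,$$
which is i).

The kernel $K$ and its Lipschitz constant in $\nu$ are bounded by $C|x|^2t^{-2}G\le C|t|^{1/2}|X|^{-n-3}$. Let
$$\bar V_j=V[\chi_{\{t_j<t\le t_{j+1}\}}]=\int_{t_j}^{t_{j+1}}V(t,\cdot)\,dt,\qquad R_j=V[\chi_{\{t>t_j\}}-\eta_j].$$
Summing over dyadic shells, we see that $V_j$, $\bar V_j$ and $R_j$ have $C^{0,1}$ norms at most $C\gamma_j$, and that
\begin{equation}\label{Vlip}
\int_{t_j}^{t_{j+1}}\|V(t,\cdot)\|_{C^{0,1}}\,dt\le C\gamma_j .
\end{equation}
Moreover $\bar V_j-V_j=R_j-R_{j+1}$. Along a chain of either kind the increments are in $\ell^2$, so $R_{j+1}(\nu_j)=R_{j+1}(\nu_{j+1})+\ell^1$. By i), with $\beta_j=\pm R_j(\nu_j)$, every $(V_j)$-chain is $\ell^2$-close to a $(\bar V_j)$-chain, and conversely.

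If $\nu$ is an approximate orbit, its oscillation on $[t_j,t_{j+1}]$ is in $\ell^2$, and (\ref{Vlip}) shows that $\nu(t_j)$ is a $(\bar V_j)$-chain. Conversely, given a $(\bar V_j)$-chain $\mu_j$, solve $\dot\nu=V(t,\nu)$ on each $[t_j,t_{j+1})$ with $\nu(t_j)=\mu_j$. The solution moves by $O(\gamma_j)$ and ends at $\mu_j+\bar V_j(\mu_j)+O(\gamma_j^2)$. So its jumps are summable, and it is an approximate orbit.\fin

\subsection{The two directions}

\pf{Theorem \ref{th3} i)}
Let $\nu_j$ attain $N(r_j)$. Proposition \ref{flat}, applied to $u_\rho$ for a small $\rho$, and Young's inequality give $(N(r_j))\in\ell^2$. By Lemma \ref{poly} i), also $(\nu_{j+1}-\nu_j)\in\ell^2$. Define
$$\mathcal M(w,\nu)=\int_{\{x\cdot\nu>0,\ t<0\}}w\,H^*\big(\eta\bar K(\cdot,\nu)\big).$$
The function $H^*(\eta\bar K)$ is smooth, and vanishes in $\Q{1/8}$ and on $\{x\cdot\nu=0\}$. So $\mathcal M(w,\cdot)$ has $C^{0,1}$ norm at most $C\|w\|_1$.

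Let $\tau\perp\nu$ and $q=(x\cdot\nu)(x\cdot\tau)$, which is harmonic. By symmetry and integration by parts,
$$\mathcal M(q,\nu)=\frac12\lim_{t\to0}\int_{\R^n}q\,\eta\,\bar K\,dx=\pi_\nu\nabla\dd_\nu q=\tau .$$
Since $P_{\nu'}-P_\nu=(x\cdot\nu)_+\,x\cdot\pi_\nu(\nu'-\nu)+O(|\nu'-\nu|^2)$ in $\Q1$, it follows that
\begin{equation}\label{MP}
\mathcal M(P_{\nu'}-P_\nu,\nu)=\nu'-\nu+O(|\nu'-\nu|^2).
\end{equation}

We apply Proposition \ref{linz} i) to $u_{r_j}$, with $\nu_j$ in place of $e_n$ and with the components of $\zeta_0\bar K(\cdot,\nu_j)$ as test functions. By homogeneity, the result is
$$\mathcal M(u_{r_j}-P_{\nu_j},\nu_j)-\mathcal M(u_{r_{j+1}}-P_{\nu_j},\nu_j)=-V_j(\nu_j)+\ell^1 .$$
Call the first term $\beta_j$. Then $(\beta_j)\in\ell^2$. By (\ref{MP}), the second term equals $\beta_{j+1}+\nu_{j+1}-\nu_j+\ell^1$. Thus
$$\nu_{j+1}-\nu_j=V_j(\nu_j)+\beta_j-\beta_{j+1}+\ell^1 ,$$
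and Lemma \ref{chain} provides an approximate orbit $\nu$ that $u$ follows. The solution has a Taylor expansion exactly when $\nu(t)$ converges. This gives the last assertion, since a function of bounded variation has a limit.\fin

\pf{Theorem \ref{th3} ii)}
By Lemma \ref{chain}, it is enough to start from a $(V_j)$-chain $\nu_j$ and to construct a solution $u$ with $(\|u_{r_j}-P_{\nu_j}\|_1)\in\ell^2$, whose datum is a Dini perturbation of $f$.

\step{Step 1: A modified Green function}
Write $Y=(y,s)$, and let a star denote the reflection in $\{x\cdot\nu=0\}$. The Taylor polynomial of degree two at $X=0$ of $\Gamma(X-Y)-\Gamma(X^*-Y)$ is $T_1+T_2$, where
$$T_1=-2(x\cdot\nu)\,\dd_\nu G(Y),\qquad T_2=(x\cdot\nu)\,x\cdot\bar K(Y,\nu).$$
We set
$$\Lambda^\nu(X,Y)=\chi_{\{x\cdot\nu>0,\ y\cdot\nu>0\}}\Big(\Gamma(X-Y)-\Gamma(X^*-Y)-T_1-(1-\eta(Y))T_2\Big),$$
and claim that
\begin{equation}\label{Lam}
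\|\Lambda^\nu(\cdot,Y)\|_1+\frac{\|\Lambda^\nu(\cdot,Y)-\Lambda^{\nu'}(\cdot,Y)\|_1}{|\nu-\nu'|}\le C\min\big(|Y|^{-n-1},|Y|^{-n-3}\big).
\end{equation}
The large parenthesis vanishes when $(x\cdot\nu)(y\cdot\nu)=0$. So it suffices to bound it, and its derivative in $\nu$, in $L^1(\Q1)$. For $|Y|\le4$ this follows from the local integrability of $\Gamma$ and $\nabla\Gamma$, and from $|\nabla G(Y)|\le C|Y|^{-n-1}$. For $|Y|>4$ the parenthesis equals $\mathcal R(X)-\mathcal R(X^*)$, where $\mathcal R$ is the remainder in the expansion of degree two of $\Gamma(\cdot-Y)$. In that case $|\mathcal R|+|\nabla\mathcal R|\le C|Y|^{-n-3}$ in $\Q1$. This proves (\ref{Lam}).

\step{Step 2: Linear solutions that match}
Let
$$w^{j,\nu}(X)=-\int\Lambda^\nu(X,Y)\,g(r_jY)\,dY,\qquad w^j=w^{j,\nu_j}.$$
Then $w^j$ satisfies the assumptions of Proposition \ref{linz} ii), with normal $\nu_j$ and with $g(r_j\,\cdot)$ in place of $g$. By (\ref{Lam}),
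$$\|w^j\|_1\le C\gamma_j,\qquad\|w^{j+1}-w^{j+1,\nu_j}\|_1\le C\gamma_{j+1}|\nu_{j+1}-\nu_j| .$$
The only factor in $\Lambda^\nu$ that is not homogeneous is $\eta$. A change of variables therefore gives, in $\Q1$,
$$w^{j+1,\nu}-(w^{j,\nu})_{1/2}=(x\cdot\nu)_+\,x\cdot\int\zeta_j\,g\,K(\cdot,\nu)=-(x\cdot\nu)_+\,x\cdot V_j(\nu)+O(\|h\|_{r_j}).$$
Since $\nu_j$ is a chain, $P_{\nu_{j+1}}-P_{\nu_j}=(x\cdot\nu_j)_+\,x\cdot V_j(\nu_j)+\ell^1$ uniformly in $\Q1$. The terms with $V_j$ cancel, and
\begin{equation}\label{match}
\sum_j\big\|(P_{\nu_{j+1}}+w^{j+1})-(P_{\nu_j}+w^j)_{1/2}\big\|_1<\infty .
\end{equation}

\step{Step 3: Gluing}
Proposition \ref{linz} ii) gives solutions $v^j\in W^{2,1}_2(\Q{r_j/2})$ with datum $1+g$ and
$$\|(v^j)_{r_j}-P_{\nu_j}-w^j\|_{1/2}\le C\gamma_j^2 .$$
By (\ref{match}), the numbers $\rho_j=r_j^{-2}\|v^{j+1}-v^j\|_{r_j/4}$ are summable. Define
$$u=(1-\eta)P_{\nu_0}+\sum_{j\ge0}\zeta_jv^j\ \ge0 .$$
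This function is of class $W^{2,1}_2$ away from the origin, so $Hu=0$ a.e.\ on $\{u=0\}$. It is therefore a solution with datum $\hat f$, where $\hat f=Hu$ on $\{u>0\}$ and $\hat f=1+g$ elsewhere.

On the shell $\Sigma_j=\Q{r_j/8}\setminus\Q{r_j/16}$ we have $u=v^j+\eta_{j+1}(v^{j+1}-v^j)$. There $\{u>0\}$ differs from $\{v^j>0\}$ only where exactly one of $v^j,v^{j+1}$ vanishes. So (\ref{c2}) gives $\int_{\Sigma_j}|\hat f-1-g|\le C\rho_jr_j^{n+2}$. Since $(\|h\|_{r_j})\in\ell^1$, it follows that $\hat f$ is a Dini perturbation of $f$. Finally, for $j\ge4$,
$$\|u_{r_j}-P_{\nu_j}\|_1\le C\sum_{i\ge j-4}2^{-(n+4)(i-j)}\big(\gamma_i+\gamma_i^2+|\nu_i-\nu_j|\big),$$
and the right hand side belongs to $\ell^2$.\fin

\section{Proof of Theorem \ref{th5}}\label{sec:nodini}

We now compare two solutions with the {\it same} datum, so that the oscillation of $f$ is no longer a source term. The scheme is that of the three annulus lemmas used for isolated singularities; see \cite{Si}. Note that the difference of the two solutions may be far smaller than $f-1$.

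\begin{lem}\label{diff}{\bf (Limits of differences)}\\
Let $u^i,v^i$ be solutions in $\Q1$ with the same datum $f^i\ge0$. Suppose that $f^i\to1$ and $u^i,v^i\to P$ in $L^1(\Q1)$, and that $w^i=(u^i-v^i)/d_i$ is bounded in $L^1(\Q1)$ for some $d_i>0$. Then a subsequence of $w^i$ converges in $L^1(\Q\rho)$, for every $\rho<1$, to a half-caloric function.
\end{lem}

\pf{Lemma \ref{diff}}
Let $\mu^i=|Hw^i|$. By Lemma \ref{comp}, $H|w^i|\ge\mu^i$, and $\mu^i$ is bounded in each $L^1(\Q\rho)$. So there is a limit $w$, and $Hw$ is a measure. By (\ref{c2}) with $v=P$, the subset of $\Q\rho\cap\{x_n<0\}$ where $u^i+v^i>0$ has measure tending to zero. Thus $w=0$ for $x_n<0$. It remains to prove that $Hw=0$ in $A=\Q\rho\cap\{x_n>\sigma\}$, for $\sigma>0$.

Let $z^i=\Gamma*(\mu^i\chi_A)$ and $\psi^i=\Gamma*|f^i-1|$. The function $|w^i|+z^i$ is subcaloric and bounded in $L^1(\Q1)$, so $z^i\le C$ in $\Q\rho$. At a.e.\ point of $A$ where $\mu^i\ne0$, one of $u^i,v^i$ vanishes. By (\ref{c3}) with $v=P$, we have $\psi^i\ge\sigma^2/4$ at such points, for large $i$. So $z^i\le C'\psi^i$ a.e.\ on the set where $Hz^i\neq0$, with $C'$ independent of $i$.

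By Kato's inequality, $(z^i-C'\psi^i)_+$ is subcaloric in $\{t<0\}$. It is integrable and vanishes for $t<-1$, so it is zero. Integrating over $\{t<0\}$, we obtain
$$\int_A|t|\,\mu^i\le C'\int_{\Q1}|f^i-1|\to0 ,$$
as required.\fin

For $v$ close in $L^1(\Q1)$ to some $P_\nu$, we define its normal by $\nn(v)=\int_{\Q1}xv\,\big/\,\big|\int_{\Q1}xv\big|$. Thus $\nn(P_\nu)=\nu$.

\begin{pro}\label{three}{\bf (Three cylinder estimate)}\\
There is $C_1=C_1(n)$ such that for every $\lambda\in(0,1/4)$ there is $\delta>0$ with the following property. Let $u,v$ be solutions in $\Q1$ with the same datum $f\ge0$, and suppose that $N(u,r),N(v,r),\kappa(r)\le\delta$ for all $r\le1$. Then $D(r)=\|u_r-v_r\|_1$ satisfies
\begin{equation}\label{3c}
D(\lambda)\le C_1\Big(\lambda D(1)+\min\big\{D(\lambda^2),\ |\nn(u_\lambda)-\nn(v_\lambda)|,\ \|(u_\lambda-v_\lambda)_+\|_1\big\}\Big).
\end{equation}
\end{pro}

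\pf{Proposition \ref{three}}
Suppose that (\ref{3c}) fails for $u^i,v^i$ with $\delta=1/i$. Then $D_i(1)>0$, and we may assume that $u^i\to P_\nu$ and $v^i\to P_{\nu'}$. If $\nu\ne\nu'$, then $D_i(\lambda)$ and the three terms in the minimum tend to numbers comparable to $|\nu-\nu'|$. This is a contradiction for large $C_1$. So we may assume that $\nu=\nu'=e_n$.

\step{Step 1: The ratio $\sup_rr^{1/2}D_i(r)/D_i(1)$ is bounded}
Since $D_i$ is continuous and bounded, the supremum is attained at some $s_i$. If the ratio is unbounded, then $s_i\to0$ along a subsequence. Along a further subsequence, $(u^i)_{s_i}$ and $(v^i)_{s_i}$ converge in every $L^1(\Q R)$ to half-space solutions. These coincide, because $D_i(4s_i)\le D_i(s_i)/2$.

By Lemma \ref{diff}, up to a rotation, $(u^i-v^i)_{s_i}/D_i(s_i)$ subconverges to a half-caloric function $w$ on $\{t<0\}$. It satisfies $\|w\|_1=1$ and $\|w\|_r\le r^{3/2}$ for all $r>0$. Liouville's theorem shows that $\tilde w$ is affine, and letting $r\to0$ gives $w=0$. This is a contradiction.

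\step{Step 2: Conclusion}
By Lemma \ref{diff}, $(u^i-v^i)/D_i(1)$ subconverges to a half-caloric $w$ with $\|w\|_1\le1$. By Step 1, $\|w\|_r=O(r^{3/2})$. Hence
$$|w-(x_n)_+\,x\cdot\tau|\le C|X|^3\quad\mbox{in }\Q{1/2}$$
for some $\tau\perp e_n$, with $C=C(n)$. Divide (\ref{3c}) by $D_i(1)$. The left hand side tends to $\|w_\lambda\|_1\le C(|\tau|+\lambda)$. The terms in the minimum tend to
$$\|w_{\lambda^2}\|_1,\qquad c_n\Big|\int_{\Q1}w_\lambda\,\pi_{e_n}x\Big|,\qquad\|(w_\lambda)_+\|_1,$$
with $c_n>0$, and each of these is at least $c|\tau|-C\lambda$. So (\ref{3c}) holds for large $i$ if $C_1$ is large, which is a contradiction.\fin

\pf{Theorem \ref{th5}}
Given $\alpha\in(0,1)$, choose $\lambda$ so small that $2C_1\lambda\le\lambda^\alpha\le1/(4C_1)$. Let $\delta$ be given by Proposition \ref{three}; we may take it smaller than any given dimensional constant. For a pair $u,v$ as in that proposition, call an index $j\ge0$ {\it slow} if $D(\lambda^{j+1})>\lambda^\alpha D(\lambda^j)$.

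If $j$ is slow, the first term on the right of (\ref{3c}), written at scale $\lambda^j$, can be absorbed on the left. So the three terms in the minimum are at least $2\lambda^\alpha D(\lambda^{j+1})>0$, and in particular $j+1$ is slow. By induction,
\begin{equation}\label{slow}
j\mbox{ slow}\quad\Longrightarrow\quad
\left\{\begin{array}{l}
\lambda^{-\alpha i}D(\lambda^i)\to\infty\quad\mbox{as }i\to\infty,\\
\nn(u_{\lambda^i})\ne\nn(v_{\lambda^i})\quad\mbox{for all }i>j,\\
u\le v\mbox{ does not hold.}
\end{array}\right.
\end{equation}

\step{Step 1: Shooting}
In Steps 1 and 2 we take $\alpha=1/2$. We choose $\lambda$ small, then $a_0\le\lambda/4$ small, and then $\rho$ small. We replace $f$ by $1$ outside $\Q\rho$, so that $\sup\kappa\to0$ as $\rho\to0$.

For $\phi=x\cdot\nu+a$ with $|a|\le a_0$, let $W^\phi$ be the solution in $\Q1$ with boundary values $U_\phi$. By Theorem \ref{dir}, $W^\phi$ is nondecreasing in $a$, and
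\begin{equation}\label{W}
0\le W^\phi\le C,\qquad|W^\phi-W^{\phi'}|\le C[\phi-\phi'],\qquad W^\phi=U_\phi\quad\mbox{for }t<-\rho^2 .
\end{equation}
In particular $\|W^\phi-U_\phi\|_1\le C\rho^2$.

Fix $\nu$. The set of $a$ for which $\liminf_{r\to0}\|W^\phi\|_r>0$ is open by (\ref{W}), and contains $a_0$ by Lemma \ref{leave} ii). The set of $a$ for which $\|(W^\phi)_r\|_1\to0$ is open and contains $-a_0$, by Lemma \ref{leave} i) applied to rescalings. These two sets are disjoint. So some $a$ belongs to neither, that is, $W^\phi$ satisfies (\ref{nd}). We call such a $\phi$ admissible. By Proposition \ref{flat}, for admissible $\phi$ we have
\begin{equation}\label{adm}
\sup_rN(W^\phi,r)\le\delta,\qquad\mbox{and}\qquad N(W^\phi,r)\to0\quad\mbox{uniformly in }\phi .
\end{equation}
The first of these conditions implies (\ref{nd}) in turn. So the set of admissible $\phi$ is closed.

\step{Step 2: The family $W_\nu$}
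Let $\phi\ne\phi'$ be admissible. For the pair $W^\phi,W^{\phi'}$, Lemma \ref{poly} i) and (\ref{W}) give
$$D(1)\le C[\phi-\phi'],\qquad D(\lambda)\ge(c-C_\lambda\rho^2)[\phi-\phi'],$$
where $c$ and $C$ depend only on $n$. So the index $0$ is slow. By the last line of (\ref{slow}) and the monotonicity in $a$, exactly one $a=a(\nu)$ is admissible for each $\nu$. The function $a(\cdot)$ has a closed graph, so it is continuous. We put $W_\nu=W^{x\cdot\nu+a(\nu)}$. By the first line of (\ref{slow}), $\|W_\nu-W_{\nu'}\|_r$ is not $O(r^{5/2})$ if $\nu\ne\nu'$. This gives the uniqueness in the theorem.

\step{Step 3: Matching a given solution}
The maps $\nu\mapsto\nn((W_\nu)_r)$ form a homotopy of maps of the sphere, and the one with $r=1$ is close to the identity. So they are all onto. Let $u$ be regular at the origin, and let $s_i\to0$. Choose $\nu^i$ with $\nn((W_{\nu^i})_{s_i})=\nn(u_{s_i})$. We may assume that $\nu^i\to\nu$.

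Now let $\alpha\in(0,1)$ be arbitrary, with its own $\lambda$ and $\delta$. By (\ref{adm}), there is $R\le\rho$ such that $N(u,r)$, $N(W_{\nu^i},r)$ and $\kappa(r)$ are at most $\delta$ for all $r\le R$ and all $i$. For large $i$, write $s_i=\lambda^{J_i}R_i$ with $R_i\in(\lambda R,R]$. By the second line of (\ref{slow}), no index $j<J_i$ is slow for the pair $u_{R_i},(W_{\nu^i})_{R_i}$. Therefore
$$\|(u-W_{\nu^i})_r\|_1\le C_\lambda(r/R)^\alpha\qquad\mbox{for }s_i\le r\le\lambda R .$$
We let $i\to\infty$ and apply (\ref{c4}) with $p=\infty$ and $f=f_0$. This gives the estimate of the theorem.\fin

\section{Examples and the proof of Theorem \ref{th4}}\label{sec:ex}

For any $\phi$ that is smooth in $\Q1$, we have $HU_\phi=\F(\phi)\chi_{\{\phi>0\}}$. The datum can be chosen freely on $\{\phi\le0\}$.

\subsection{Optimality of Theorem \ref{th1}}\label{sec:opt}

For small $c>0$, the travelling wave $u=c^{-2}(e^{cz}-1-cz)$, with $z=(x_n+ct)_+$, has datum $f=1$. For it $N(1)\le Cc$, and $\|u_r-P\|_1$ is comparable to $cr$. So the term $N(1)r$ cannot be improved.

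Next let $\varpi$ be a $C^1$, concave, increasing Dini function on $(0,2]$, with $\int_0^2\varpi(s)\,ds/s$ small. Let $n\ge2$, and put
$$a(r)=\int_0^r\frac{\varpi(s)}s\,ds,\qquad b(r)=\int_r^2\frac{\varpi(s)}{s^2}\,ds,$$
$$\phi_1=x_n\cos a(|X|)+x_1\sin a(|X|),\qquad\phi_2=x_n+b(|X|)\,(t+x_n^2/6).$$
By concavity, $0\le r\varpi'(r)\le\varpi(r)$, and $\varpi(s)^2\le\varpi(2)\varpi(r)s/r$ for $s\ge r$. The latter gives $(rb(r))^2\le4\varpi(2)\varpi(r)$. Since $x_n(t+x_n^2/6)$ is caloric, differentiation now yields $|\F(\phi_i)-1|\le C\varpi(|X|)$ for $i=1,2$. Both solutions satisfy assumption a) and have blow-up $P$, while
$$\|(U_{\phi_1})_r-P\|_1\ge c\,a(r),\qquad\|(U_{\phi_2})_r-P\|_1\ge c\,r\,b(r).$$
So both integrals in $\Omega_0$ are needed, even for data with a pointwise modulus of continuity.

\subsection{A spiral with integrable drift}

\pf{Theorem \ref{th4}}
We put a bump of height $\e$ on the free boundary. It is chosen so that it does not contribute to $V$, but turns the normal with speed $\e^2$.

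\step{Step 1: The amplitude}
For $\xi>-1$ let $\e_0(\xi)=\min\{\varpi(e^{-\xi/2}),(2+\xi)^{-1/2}\}$, which is nonincreasing. We have $\int\e_0^2=\infty$. Indeed, otherwise $\e_0^2=o(1/\xi)$ by monotonicity, so $\e_0=\varpi(e^{-\xi/2})$ for large $\xi$, and $\varpi^2$ would be Dini.

Let $\e(\xi)$ be $c_0$ times the average of $\e_0(\xi+\cdot)$ against a mollifier supported in $(0,1)$, where $c_0>0$ is small. Then $|\e'|+|\e''|\le Cc_0(\e_0(\xi)-\e_0(\xi+1))$. With $\beta=|\e'|+|\e''|+\e^3$ we therefore have
\begin{equation}\label{amp}
\int\e^2=\infty,\qquad\int\beta<\infty,\qquad\e+\beta\le Cc_0\e_0 .
\end{equation}

\step{Step 2: The profile}
Let $y=x/\sqrt{|t|}$, $\gamma(y)=G(y,-1)$ and $\LL=\Delta-\frac12y\cdot\nabla+1$, so that $H(|t|w(y))=\LL w(y)$. For a harmonic quadratic form $q$ we have $\LL q=0$, and thus
\begin{equation}\label{green}
\int_{\{y_n>0\}}q\,(\LL w)\,\gamma=\int_{\{y_n=0\}}(w\,\dd_nq-q\,\dd_nw)\,\gamma .
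\end{equation}
Choose $\psi\in C_c^\infty(\{y_1>0\})$, even in each of $y_2,\dots,y_n$, such that
$$\int_{\{y_n=0\}}y_iy_j\,\psi\,\gamma=0\quad(i,j<n),\qquad\int_{\{y_n=0\}}y_1\psi^2\gamma=4 .$$
This is possible, because these are finitely many linear constraints and a normalization. From now on $\xi=-\log|X|^2$. We set
$$Z(y)=H(\xi x_1x_n)=-y_1y_n-\LL\big(y_1y_n\log(1+|y|^2)\big).$$
This function is bounded, and is $y_1y_n$ times a radial function. Finally let
$$A(\xi,y)=\e(\xi)\,\LL(y_n\psi)+\e(\xi)^2\big(\tfrac12\LL(\psi^2)+Z\big).$$
We integrate against $q\gamma$ over $\{y_n>0\}$, using (\ref{green}), parity, and $\int_{\{y_n>0\}}y_1^2y_n^2\gamma=2$. The functions $\LL(y_n\psi)$, $\frac12\LL(\psi^2)$ and $Z$ contribute $0$, $2\dd_1\dd_nq$ and $-2\dd_1\dd_nq$ respectively.

Let $B(\xi,\cdot)$ be the function that equals $A(\xi,\cdot)$ for $y_n>0$ and is invariant under $y\mapsto-y$. We have shown that, for each fixed value of the first argument,
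\begin{equation}\label{mom}
\int_{\R^n}B\,q\,\gamma\,dy=0\qquad\mbox{for all harmonic quadratic forms }q .
\end{equation}

\step{Step 3: The solution}
Let $\theta'=\e^2$. Let $R_\xi$ be the rotation of the $(x_1,x_n)$-plane with $(R_\xi x)_n=x_n\cos\theta(\xi)+x_1\sin\theta(\xi)$. Put $\bar y=R_\xi y$ and
$$\phi(X)=\sqrt{|t|}\,\big(\bar y_n+\e(\xi)\psi(\bar y)\big),\qquad u=U_\phi .$$
Write $\frac12\phi^2=T(\xi,X)$, where $T$ is homogeneous of degree two in $X$. By the chain rule,
$$\F(\phi)=H_XT+2\nabla\xi\cdot\nabla_x\dd_\xi T+(H\xi)\,\dd_\xi T+|\nabla\xi|^2\dd_\xi^2T .$$
Here $\dd_\xi T=\e^2(R_\xi x)_1(R_\xi x)_n+O(\beta|X|^2)$, with the corresponding bound on the gradient, and $\dd_\xi^2T=O(\beta|X|^2)$. Therefore
\begin{equation}\label{Fphi}
\F(\phi)=1+A(\xi,\bar y)+O(\beta(\xi)).
\end{equation}
We define $f=\F(\phi)$ on $\{\phi>0\}$, and $f=1+B(\xi,\bar y)$ elsewhere. For small $c_0$, (\ref{amp}) gives $|f-1|\le\e_0(\xi)\le\varpi(|X|)$. In particular (\ref{obs}) holds.

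Since $\e$ and $\theta'$ tend to zero, dominated convergence gives $\|u_r-P_{\nu(r)}\|_1\to0$, where
$$\nu(r)=e_n\cos\theta(-2\log r)+e_1\sin\theta(-2\log r).$$
So the origin is regular. Since $\theta\to\infty$, there is no Taylor expansion.

\step{Step 4: The drift is integrable}
Let $s=-\log|t|$. At a fixed time, $\xi=s-\log(1+\varrho^2)$ is constant on each sphere $|y|=\varrho$. We denote by $\langle\cdot\rangle$ the mean over that sphere, and claim that
\begin{equation}\label{sph}
\big\langle|f-1-B(s,R_sy)|\big\rangle\le C\beta(\xi)+C\int_\xi^s\beta .
\end{equation}
By (\ref{Fphi}), $f-1-B(\xi,\bar y)=O(\beta(\xi))$, except on the set where $\phi>0$ and $\bar y_n<0$. On that set $\bar y$ lies in the support of $\psi$ and $|\bar y_n|\le C\e$, so the set fills a fraction $O(\e)$ of the sphere. Moreover $|A|+|B|\le C\e^2$ there, because $\LL(y_n\psi)=2\dd_n\psi=0$ on $\{y_n=0\}$. So this set contributes an additional $O(\e^3)$.

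Next, $B=\e B_1+\e^2B_2$, where $B_1,B_2$ are bounded and have bounded angular derivatives off $\{y_n=0\}$. A rotation changes them, in mean, by at most $C$ times its angle. Hence
$$\big\langle|B(\xi,R_\xi y)-B(s,R_sy)|\big\rangle\le C\int_\xi^s(|\e'|+\e\theta'),$$
and (\ref{sph}) follows.

In the variables $(y,s)$, definition (\ref{V}) reads
$$V(t,\nu)\,dt=-\frac12\Big(\int_{\{|y|<e^{s/2}\}}(f-1)\,(y\cdot\nu)_+\,\pi_\nu y\;\gamma\,dy\Big)ds .$$
Replace $f-1$ by $B(s,R_sy)$ and integrate over all of $\R^n$. The result is zero. Indeed, by evenness we may replace $(y\cdot\nu)_+$ by $\frac12\,y\cdot\nu$, and then (\ref{mom}) applies. The region $|y|>e^{s/2}$ contributes an amount that is integrable in $s$. By (\ref{sph}) and Fubini's theorem,
$$\int_{-1}^0\sup_\nu|V(t,\nu)|\,dt\le C+C\Big(\int\beta\Big)\int_{\R^n}|y|^2\big(1+\log(1+|y|^2)\big)\gamma\,dy<\infty .$$
The theorem is proved.\fin

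\end{document}
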